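\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Exponentially Accurate Swapping of Cat-State Entanglement by Homodyne Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that entangled Schr\"odinger cat states of amplitude $\alpha$ can be swapped with an error exponentially small in $\alpha^2$, using beam splitters, homodyne detectors and auxiliary cat states. The near-deterministic scheme of Brask \emph{et al.} has an error of order $\alpha^{-2}$ and uses of order $\alpha^4$ auxiliary photons. With the same order of photon number, letting each homodyne outcome set the next beam splitter reduces the error to $O(e^{-\alpha^2})$. Other two-peaked auxiliary states give an error $\eps$ with $O(\log(1/\eps))$ photons in total, which is optimal up to a constant. We prove that feed-forward and non-Gaussian auxiliary states are both necessary for exponential accuracy, and we find the exact optimum without the latter.
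\end{abstract}

\maketitle

Optical quantum communication relies on two kinds of detector. Photon counters are well suited to heralding, and they supply the nonlinearity on which linear-optical Bell measurements are usually built. Homodyne detectors reach high efficiency with much simpler hardware, but the measurements they make are Gaussian. A hybrid architecture therefore tries to confine photon counting to the preparation of states, where a failed attempt can be repeated, and to process the distributed entanglement by homodyning alone.

In a quantum repeater \cite{briegel} the central processing step is entanglement swapping. Brask \emph{et al.} \cite{brask} proposed a hybrid repeater whose links hold two-mode cat states
\begin{equation}
\label{eq.cat}
\ket{\gamma}=\frac{\ket{\alpha}\ket{\alpha}+\ket{-\alpha}\ket{-\alpha}}{\sqrt{2(1+\kappa^2)}},\qquad \kappa=e^{-2\alpha^2},
\end{equation}
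with $\alpha>0$. Their simple homodyne swap succeeds half of the time. With $k$ auxiliary single-mode cats of amplitudes $2^{1/2}\alpha,\dots,2^{k/2}\alpha$ it fails with probability $2^{-k-1}$, provided that $\alpha$ grows as $2^{k/2}$. An error $\eps$ thus costs of order $1/\eps$ photons in each link and $1/\eps^2$ auxiliary photons. Ref.~\cite{borregaard} improved the generation of the links but kept the simple swap. Exponentially small errors are known when photon-number-resolving detectors are available \cite{vanenk,jeong}, and later work on cat-state repeaters and Bell measurements has relied on such detectors \cite{sangouard,lee,oe}. They are also known for homodyne detection when the links hold grid states in place of cats \cite{gkp}. For unencoded single-photon qubits, the standard ancilla-assisted schemes again give power laws in the photon number \cite{klm,franson,grice}. To our knowledge, no homodyne swap of the states \eqref{eq.cat} has done better than a power law.

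Here we construct a homodyne swap which uses $2k$ identical auxiliary cats
\begin{equation}
\label{eq.aux}
\frac{\ket{\beta}+\ket{-\beta}}{\sqrt{2(1+e^{-2\beta^2})}}
\end{equation}
and which, for $\beta=2\alpha$ and any $k\geq1$, has an error
\begin{equation}
\label{eq.main}
\eps\leq 2^{-k}+(6k+7)\,e^{-12\alpha^2/11}.
\end{equation}
The amplitudes now need to grow only as $\sqrt{k}$. In step (I) the two inner modes are mixed on a balanced beam splitter. In step (II) each output is combined with $k$ auxiliary cats in a sequence of adaptive $X$-measurements, and in step (III) the two remaining modes are measured in $P$. We describe these steps and bound the error. We then show that neither the feed-forward nor the auxiliary states can be dispensed with, and finally we consider a chain of links.

We first fix the figure of merit. The state before swapping is $\ket{\gamma}_{L1}\ket{\gamma}_{2R}$, and modes 1 and 2 are measured. Each outer mode is a qubit spanned by $\ket{\pm\alpha}$. The sum and difference of the normalised even and odd cats give an orthonormal basis $\ket{\tilde s}$, $s=\pm1$, with
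\begin{equation}
\label{eq.basis}
\braket{\tilde s}{s'\alpha}=\tfrac12\left(\sqrt{1+\kappa}+ss'\sqrt{1-\kappa}\right)\geq0 .
\end{equation}
For each outcome we take the fidelity of $LR$ with the closest maximally entangled state of these qubits. The error $\eps$ is one minus its average over \emph{all} outcomes, so it accounts both for failures and for imperfect successes. Refining a measurement cannot increase $\eps$. If all conditional states are pure, then $\eps=(1-C)/2$, where $C$ is the average of the concurrence $2\sqrt{\det\rho_L}$ \cite{wootters}. This function is concave, and the measurement does not change the average of $\rho_L$. Hence $C$ is at most its initial value $(1-\kappa^2)/(1+\kappa^2)$, and every swap obeys
\begin{equation}
\label{eq.floor}
\eps\geq\frac{\kappa^2}{1+\kappa^2}\geq\tfrac12e^{-4\alpha^2}.
\end{equation}

In step (I), the term $\ket{s_1\alpha}\ket{s_2\alpha}$ of the inner modes becomes $\ket{\sqrt2\alpha z}\ket{\sqrt2\alpha z'}$, with $z=(s_1+s_2)/2$ and $z'=(s_1-s_2)/2$. Exactly one of $z,z'$ is nonzero. The swap succeeds if we learn which one, without learning its sign. The two ports are treated identically from here on, and we use primes for the second.

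In step (II), the first port is joined by $k$ cats with terms $\ket{t_j\beta}$, where $t_j=\pm1$ and $j=0,\dots,k-1$. With $X=(a+a^\dagger)/\sqrt2$, we rescale the quadratures of the port and of the cats as
\begin{equation}
y=\frac{X}{2\alpha}=z+\eta,\qquad y_j=\frac{X_j}{\sqrt2\beta}=t_j+\eta_j .
\end{equation}
In each term, the vacuum noises $\eta$ and $\eta_j$ are independent centred Gaussians of variance $1/(8\alpha^2)$ and $1/(4\beta^2)$. The signs $t_j$ encode the number
\begin{equation}
T=2^k+\sum_{j<k}2^jt_j ,
\end{equation}
which runs once through the odd integers between $0$ and $2^{k+1}$. Suppose that we measure $Y=T+z$. Its parity tells us whether $z=0$. An even value is explained equally well by $z=1$ and by $z=-1$, unless it is $0$ or $2^{k+1}$. This is the mechanism of Ref.~\cite{brask}. It is expensive there because a single detector has to resolve all $2^{k+1}+1$ values of $Y$ above the vacuum noise.

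Our idea is to find $Y$ by successive approximation. Each measurement supplies about one more binary digit, and the next magnifies the remaining uncertainty, as in classical feedback coding \cite{schalkwijk}. The difficulty is that the leading signs $t_j$ cannot simply be read and subtracted. Whenever a carry reaches them, they differ between $T=Y-1$ and $T=Y+1$, and reading them would reveal $z$. The following identity avoids this. If $0\leq b<k$, $n$ is an integer and $|T-2^{b+1}n|<2^{b+1}$, then
\begin{equation}
\label{eq.carry}
T=2^{b+1}n-(-1)^n2^bt_b+\sum_{j<b}2^jt_j .
\end{equation}
To prove it, write $T=H+D$ with $D=\sum_{j\leq b}2^jt_j$. Then $H$ is an odd multiple of $2^{b+1}$, while $|D|<2^{b+1}$ and $D$ has the sign of $t_b$. In particular $|H-2^{b+1}n|<2^{b+2}$. For odd $n$ this forces $H=2^{b+1}n$. For even $n$ it gives $H=2^{b+1}(n\pm1)$, and the hypothesis requires $D$ to have the opposite sign, so that $H=2^{b+1}(n-t_b)$. Both cases yield \eqref{eq.carry}. Within a known window, a carry of any length is thus accounted for by one change of sign.

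Accordingly we measure, for $b=k-1,\dots,0$ in turn,
\begin{equation}
\label{eq.Q}
Q_b=2^{b+1}n_b-(-1)^{n_b}2^by_b+\sum_{j<b}2^jy_j+y .
\end{equation}
Here $n_{k-1}=1$, and $n_{b-1}$ is the integer nearest to $Q_b/2^b$.

These measurements need only passive optics. Let $v_b$ be the mode whose $X$-quadrature is proportional to $y+\sum_{j<b}2^jy_j$. A fixed beam splitter turns $v_b$ and cat $b$ into $v_{b+1}$ and a second output $w_b$. After $k$ such beam splitters we hold $v_k,w_{k-1},\dots,w_0$, and $Q_b$ involves only $v_k,w_{k-1},\dots,w_b$. When $Q_b$ is due, the earlier measurements have consumed all of these except $w_b$ and one other mode. Up to known outcomes, $Q_b$ is therefore a real combination of two $X$-quadratures. The combination is nonzero because the forms \eqref{eq.Q} are triangular in the $y_j$, and hence independent. One tunable beam splitter and one homodyne detector measure it, and the other output is passed on.

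After step (II), one mode is left at each port. In step (III) we measure their $P$-quadratures, with outcomes $p$ and $p'$. As we now show, the outer modes are then left very nearly in a known two-mode cat state.

Call a choice of $(s_1,s_2,T,T')$ a branch. There are $4^{k+1}$ branches. Their $X$-wavefunctions on the measured modes are translates of one positive Gaussian function of the noises. The partner of a branch is $(-s_1,-s_2,T+2z,T'+2z')$, and it is the only other branch with the same $(Y,Y')$. It exists unless $Y$ or $Y'$ equals $0$ or $2^{k+1}$, which happens for a fraction $2^{-k}$ of the branches. Let $G$ be the set of noise values for which
\begin{gather}
\label{eq.G1}
2^b|\eta_b|+\Big|\eta+\sum_{j<b}2^j\eta_j\Big|<2^{b-1}\quad(1\leq b<k),\\
\label{eq.G0}
|\eta|+|\eta_0|+|\eta'|+|\eta_0'|<1 ,
\end{gather}
with \eqref{eq.G1} imposed at both ports. The set $G$ does not depend on the branch or on any measurement setting. We compare the true state $\ket{\Psi}$ after step (I) with a normalised reference state $\ket{\Psi_G}$. To form it, we drop the branches without a partner, cut off the noise wavefunction of the others outside $G$, and replace the outer states $\ket{s\alpha}$ by $\ket{\tilde s}$.

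On $\ket{\Psi_G}$ the swap is perfect. To see this, take any of its branches and any noise in $G$. We claim that
\begin{equation}
\label{eq.window}
|Y-2^{b+1}n_b|<2^{b+1}
\end{equation}
for every $b$. For $b=k-1$ this says that $0<Y<2^{k+1}$. Suppose that it holds for some $b$. Since $Y$ is an integer and $|T-Y|\leq1$, we have $|T-2^{b+1}n_b|\leq2^{b+1}$, and equality is excluded because $T$ is odd. Hence \eqref{eq.carry} applies, both to the branch and to its partner, and for either of them
\begin{equation}
\label{eq.QY}
Q_b=Y-(-1)^{n_b}2^b\eta_b+\sum_{j<b}2^j\eta_j+\eta .
\end{equation}
If $b\geq1$, condition \eqref{eq.G1} gives $|Q_b-Y|<2^{b-1}$. Rounding gives $|Q_b-2^bn_{b-1}|\leq2^{b-1}$. So \eqref{eq.window} holds for $b-1$, and the claim follows.

At $b=0$, Eqs.~\eqref{eq.G0} and \eqref{eq.QY} give $|Q_0-Y|+|Q_0'-Y'|<1$. Now $Y+Y'$ is always odd, so two different pairs $(Y,Y')$ are at least 2 apart in this norm. The $X$-outcomes therefore determine $(Y,Y')$, and only one pair of partners contributes to a given record. By \eqref{eq.QY}, the centres of their wavefunctions agree in every measured quadrature. The two wavefunctions thus differ only by known translations $\tau,\tau'$ of the two modes left for step (III). The $P$-measurements turn these into a phase, and the outer state is exactly
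\begin{equation}
\label{eq.out}
\frac{1}{\sqrt2}\left(\ket{\tilde s_1}\ket{\tilde s_2}+e^{-i(p\tau+p'\tau')}\ket{\widetilde{-s_1}}\ket{\widetilde{-s_2}}\right),
\end{equation}
with $s_1=s_2$ if and only if $Y$ is even. Up to a local phase shift and an infidelity $O(\kappa^2)$, this is the state \eqref{eq.cat} with a known relative phase.

The adaptive measurement is projective. Performing it and testing for \eqref{eq.out} therefore defines a projector $\Pi$, and we have shown that $\Pi\ket{\Psi_G}=\ket{\Psi_G}$. It follows that
\begin{equation}
1-\eps\geq\langle\Psi|\Pi|\Psi\rangle\geq|\braket{\Psi_G}{\Psi}|^2 .
\end{equation}
The branches of $\ket{\Psi_G}$ are orthogonal, since different pairs have disjoint supports and partners have orthogonal outer states. All cross terms in $\braket{\Psi_G}{\Psi}$ are nonnegative, by \eqref{eq.basis} and the positivity of the wavefunctions. Keeping only the diagonal terms, we obtain
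\begin{equation}
\label{eq.overlap}
|\braket{\Psi_G}{\Psi}|^2\geq\frac{(1-2^{-k})\Pr(G)\,\braket{\tilde s}{s\alpha}^4}{(1+\kappa^2)^2(1+e^{-2\beta^2})^{2k}} ,
\end{equation}
where $\braket{\tilde s}{s\alpha}^2=(1+\sqrt{1-\kappa^2})/2\geq1-\kappa^2/2$.

It remains to estimate $\Pr(G)$. A centred Gaussian of variance $V$ exceeds $c$ in modulus with probability $\erfc(c/\sqrt{2V})$. Condition \eqref{eq.G0} fails only if one of the eight variables $\eta\pm\eta_0\pm\eta'\pm\eta_0'$ reaches modulus 1. Condition \eqref{eq.G1} fails only if one of two variables of variance $(4^{b+1}-1)/(12\beta^2)+1/(8\alpha^2)$ reaches modulus $2^{b-1}$. The union bound and \eqref{eq.overlap} now give our main result: for all $\alpha,\beta>0$ and $k\geq1$,
\begin{align}
\label{eq.general}
\eps\leq{}&2^{-k}+8\erfc(r_0)+4(k-1)\erfc(r_1)\nonumber\\
&+2ke^{-2\beta^2}+3e^{-4\alpha^2},
\end{align}
where
\begin{equation}
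\frac{1}{r_0^2}=\frac{1}{2\alpha^2}+\frac{1}{\beta^2},\qquad
\frac{1}{r_1^2}=\frac{1}{4\alpha^2}+\frac{8}{3\beta^2}.
\end{equation}

Setting $\beta=2\alpha$ and using $\erfc(r)\leq e^{-r^2}$ gives \eqref{eq.main}. For $k=\lceil\alpha^2/\ln2\rceil$ the error is at most $(1+o(1))e^{-\alpha^2}$, and the auxiliary states contain $O(\alpha^4)$ photons. As an example, \eqref{eq.general} with $\erfc(r)\leq e^{-r^2}/(r\sqrt\pi)$ gives $\eps<10^{-4}$ for $\alpha^2=12$, $\beta^2=48$ and $k=14$. For this error, the scaling of Ref.~\cite{brask} calls for $\alpha^2$ of order $2^{12}$ and an auxiliary cat with of order $2^{24}$ photons.

Larger auxiliary cats improve the exponent. For $\beta=\alpha^2$ and $k=\lceil4\alpha^2\rceil$ we have $r_0^2\geq2\alpha^2-4$ and $r_1^2=4\alpha^2-O(1)$, so that $\eps=O(e^{-2\alpha^2}/\alpha)$. In comparison, the standard photon-counting Bell measurement \cite{vanenk,jeong} registers vacuum with probability $\kappa(1+\kappa)^2/(1+\kappa^2)^2\geq\kappa$. It then leaves a product state, so its error is at least $e^{-2\alpha^2}/2$. For large $\alpha$, the homodyne swap is thus more accurate than that measurement even with perfect counters.

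The auxiliary photon number can be lowered further. Of the auxiliary peaks, the proof uses only that they are nonnegative translates of each other, and that $G$ is likely. Let us place them at $X=\pm x_0$ with $x_0=\sqrt{6\pi}$, and give each the shape $\cos(6\pi x/x_0)$ for offsets $|x|\leq x_0/12$, and zero beyond. This state has $\langle P^2\rangle=6\pi$ and $\langle X^2\rangle<6\pi+1$, and hence fewer than 19 photons on average. With $y_j=X_j/x_0$ we now have $|\eta_j|\leq1/12$, so \eqref{eq.G1} and \eqref{eq.G0} both hold whenever $|\eta|+|\eta'|<3/4$. The peaks do not overlap, and \eqref{eq.overlap} gives
\begin{equation}
\label{eq.compact}
\eps\leq2^{-k}+2e^{-9\alpha^2/8}+3e^{-4\alpha^2}
\end{equation}
with fewer than $38k$ auxiliary photons. An error $\eps$ is then reached with $O(\log(1/\eps))$ photons in the links and auxiliary states together. By \eqref{eq.floor}, no swap of the states \eqref{eq.cat} can improve this by more than a constant factor.

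We now show that both ingredients of the scheme are necessary. For lower bounds we may refine the measurement until each outcome $\mu$ has a single amplitude $A_{s_1s_2}(\mu)$ for the input $\ket{s_1\alpha}\ket{s_2\alpha}$. For an unnormalised two-qubit state, probability times concurrence is twice the modulus of the determinant of its coefficients, a fact used in related settings in Refs.~\cite{gour,viviescas}. The matrix \eqref{eq.basis} has determinant $\sqrt{1-\kappa^2}$, so
\begin{equation}
\label{eq.det}
C=\frac{\lambda}{2}\int|\det A(\mu)|\,d\mu,\qquad\lambda=\frac{1-\kappa^2}{(1+\kappa^2)^2}\leq1 .
\end{equation}

Consider first an arbitrary adaptive sequence of Gaussian unitaries and homodyne measurements, with Gaussian auxiliary states only. We purify these states and measure all leftover modes. A given record fixes the circuit, and its amplitude for coherent inputs $u=(u_1,u_2)$ has the form
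\begin{equation}
c\,\exp\left(-\tfrac12|u|^2+\tfrac12u^TBu+g^Tu\right),
\end{equation}
where $c$, $g$ and the symmetric matrix $B$ depend on $\mu$. Taking $u=0$ shows that $\int|c|^2d\mu=1$. The squared modulus of the amplitude is a value of a Gaussian density whose covariance does not depend on $u$, so it is bounded in $u$. Along complex multiples of $(1,\pm1)$ this requires $|\zeta_\pm|\leq1$, where $\zeta_\pm=(B_{11}+B_{22})/2\pm B_{12}$. The vector $g$ cancels from the determinant, leaving
\begin{equation}
\det A=c^2\left(e^{2\alpha^2(\zeta_+-1)}-e^{2\alpha^2(\zeta_--1)}\right).
\end{equation}
By \eqref{eq.det} and the maximum modulus principle,
\begin{equation}
\label{eq.gauss}
C\leq\frac{\lambda}{2}\max_{|\zeta_\pm|=1}\left|e^{2\alpha^2(\zeta_+-1)}-e^{2\alpha^2(\zeta_--1)}\right| .
\end{equation}
This bound is attained for every $\alpha$. Indeed, measuring $X\cos\phi_\pm+P\sin\phi_\pm$ at the two ports of a balanced beam splitter gives $\zeta_\pm=-e^{-2i\phi_\pm}$ for all outcomes.

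The simple swap of Ref.~\cite{brask} has $\zeta_\pm=\pm1$, up to exchange of the ports, and $C\approx1/2$. For $\alpha^2\geq\pi/4$ we may instead turn the local oscillators so that $\zeta_\pm=e^{\pm i\theta}$ with $\sin\theta=\pi/(4\alpha^2)$, which gives $C=\lambda e^{-2\alpha^2(1-\cos\theta)}$. This amounts to the weak beam-splitter gate of Ralph, Munro and Milburn \cite{ralph} followed by $P$-measurements, and its output contains all four terms $\ket{\pm\alpha}\ket{\pm\alpha}$. At $\alpha=2.9$ it has a fidelity above $96\%$, with no auxiliary state and no postselection.

This choice is asymptotically optimal. Write $\zeta_\pm=e^{i\theta_\pm}$ with $|\theta_\pm|\leq\pi$. For $C\to1$, both terms in \eqref{eq.gauss} must approach unit modulus and opposite phase. Hence $\alpha\theta_\pm\to0$ and $|\theta_+-\theta_-|\geq(\pi-o(1))/(2\alpha^2)$. The mean of their moduli, which bounds $C$, is $1-(1+o(1))\alpha^2(\theta_+^2+\theta_-^2)/2$. It is therefore at most $1-(1+o(1))\pi^2/(16\alpha^2)$, matching the choice above. The least error without non-Gaussian auxiliary states is thus
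\begin{equation}
\eps=(1+o(1))\frac{\pi^2}{32\alpha^2}.
\end{equation}

Consider next a scheme without feed-forward. It consists of a fixed passive interferometer and homodyne detectors, with an \emph{arbitrary} auxiliary state of mean photon number $N$. We may assume that every output is measured, with outcomes $q$. We take the auxiliary state to be pure; for a mixture, the same argument applies with the label of the pure component added to the outcome. Let $\chi_\pm(q)$ be the amplitudes when mode 1 is in vacuum and mode 2 is in $\ket{\pm\alpha}$, and let $\chi=(\chi_+,\chi_-)/\sqrt2$. In the state $\chi$, every normalised quadrature has second moment at most $E=2(N+\alpha^2)+1$. Displacing mode 1 to $\ket{s_1\alpha}$ shifts $q$ by $s_1d$, for a fixed vector $d$, and adds a phase independent of $s_2$. Therefore
\begin{equation}
\label{eq.wedge}
C\leq\int\left|\det[\chi(q-d),\chi(q+d)]\right|dq .
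\end{equation}

The shift must be large enough to entangle, yet small enough to hide $s_1$, much as in the Wigner--Araki--Yanase theorem \cite{ozawa}. For the first requirement, subtract one column in \eqref{eq.wedge} from the other. The Cauchy--Schwarz inequality gives
\begin{equation}
C\leq\|\chi(\cdot-d)-\chi(\cdot+d)\|\leq2|d|\sqrt E .
\end{equation}
For the second, note that $C\leq\Omega=\braket{f_+}{f_-}$, where $f_\pm(q)=|\chi(q\mp d)|$ are unit vectors. Let $Z$ be the component of $q$ along $d$, centred so that its mean in $f_\pm$ is $\pm|d|$. The vector $(Z\mp|d|)f_\pm$ is orthogonal to $f_\pm$ and has norm at most $\sqrt E$. Hence
\begin{equation}
\big|\langle f_+|Z|f_-\rangle\mp|d|\Omega\big|\leq\sqrt{E(1-\Omega^2)}
\end{equation}
for both signs. It follows that $|d|^2\Omega^2\leq E(1-\Omega^2)$, and so $|d|^2C^2\leq E(1-C^2)\leq4E\eps$. Eliminating $|d|$, we find
\begin{equation}
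\eps\geq\frac{(1-2\eps)^4}{16\,(2N+2\alpha^2+1)^2}.
\end{equation}
Every such scheme therefore needs at least of order $\eps^{-1/2}$ photons, even with squeezed or grid states as auxiliaries. Compared with \eqref{eq.compact}, the saving due to feed-forward is exponential.

We finally turn to a repeater with $M$ nodes and $M+1$ links, each in the state \eqref{eq.cat}. All nodes perform steps (I)--(III) independently. A branch now lists the signs of all links and all auxiliary cats, and its partner reverses every link. The values $(Y,Y')$ at a node determine whether its two links have equal signs, so again only one pair of partners in the reference state contributes to a record. In \eqref{eq.overlap} the factors depending on $k$ or $G$ appear $M$ times, and $1+\kappa^2$ appears $M+1$ times. The end-to-end error is thus at most $M$ times the right-hand side of \eqref{eq.general}, and no swap is ever repeated. An end-to-end error $\eps$ is reached with $\alpha^2=\ln(M/\eps)+O(1)$ and $O(\log(M/\eps))$ auxiliary cats of amplitude $2\alpha$ per node. To do the same, the swap of Ref.~\cite{brask} needs $\alpha^2$ of order $M/\eps$ and auxiliary cats with of order $(M/\eps)^2$ photons.

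Loss limits the useful size of any cat state, but its effect here does not grow with the number of auxiliary cats. Suppose that every mode entering a node loses a fraction $\ell$ of its energy. This also covers equal detector inefficiencies, since uniform loss commutes with passive optics. Two partners differ in $s_1$, $s_2$ and the $m$ auxiliary signs reached by the carry. A fraction $2^{-m}$ of all branches have carry length $m$, so the mean of $m$ over paired branches is below 2. In the reference state we give both partners the coherent state of the lost light midway between their true ones. Each diagonal term of $\braket{\Psi_G}{\Psi}$ then acquires a factor $\exp[-\ell(2\alpha^2+m\beta^2)/2]$, and the cross terms remain nonnegative. Hence \eqref{eq.general} holds with $r_0^2$ and $r_1^2$ multiplied by $1-\ell$ and with an added term $2\ell(\alpha^2+\beta^2)$, for every $k$.

Our bounds assume exact input states, and inputs at trace distance $\delta$ from these add at most $\delta$ to the error. We have not optimised a full repeater based on the approximate cats grown in Refs.~\cite{brask,borregaard}, and we make no claim about its absolute rate. Such an optimisation, including the delays needed for feed-forward, is a natural next step. For small cats the optimal Gaussian swap is the easiest place to begin, since it differs from the existing setup only in the phases of the local oscillators.

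\begin{thebibliography}{99}
\bibitem{briegel} H.-J. Briegel, W. D\"ur, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{81}, 5932 (1998).
\bibitem{brask} J. B. Brask, I. Rigas, E. S. Polzik, U. L. Andersen, and A. S. S\o rensen, Phys. Rev. Lett. \textbf{105}, 160501 (2010); arXiv:1004.0083.
\bibitem{borregaard} J. Borregaard, J. B. Brask, and A. S. S\o rensen, arXiv:1205.3696 (2012).
\bibitem{vanenk} S. J. van Enk and O. Hirota, Phys. Rev. A \textbf{64}, 022313 (2001).
\bibitem{jeong} H. Jeong, M. S. Kim, and J. Lee, Phys. Rev. A \textbf{64}, 052308 (2001).
\bibitem{sangouard} N. Sangouard \emph{et al.}, J. Opt. Soc. Am. B \textbf{27}, A137 (2010).
\bibitem{lee} S.-H. Lee, S.-W. Lee, and H. Jeong, Phys. Rev. Research \textbf{3}, 043205 (2021).
\bibitem{oe} I. Oe, S. Endo, and R. Asaoka, arXiv:2606.22832 (2026).
\bibitem{gkp} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A \textbf{64}, 012310 (2001).
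\bibitem{klm} E. Knill, R. Laflamme, and G. J. Milburn, Nature \textbf{409}, 46 (2001).
\bibitem{franson} J. D. Franson, M. M. Donegan, M. J. Fitch, B. C. Jacobs, and T. B. Pittman, Phys. Rev. Lett. \textbf{89}, 137901 (2002).
\bibitem{grice} W. P. Grice, Phys. Rev. A \textbf{84}, 042331 (2011).
\bibitem{wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).
\bibitem{schalkwijk} J. P. M. Schalkwijk and T. Kailath, IEEE Trans. Inf. Theory \textbf{12}, 172 (1966).
\bibitem{gour} G. Gour and B. C. Sanders, Phys. Rev. Lett. \textbf{93}, 260501 (2004).
\bibitem{viviescas} C. Viviescas, I. Guevara, A. R. R. Carvalho, M. Busse, and A. Buchleitner, Phys. Rev. Lett. \textbf{105}, 210502 (2010).
\bibitem{ralph} T. C. Ralph, W. J. Munro, and G. J. Milburn, arXiv:quant-ph/0110115 (2001).
\bibitem{ozawa} M. Ozawa, Phys. Rev. Lett. \textbf{88}, 050402 (2002).
\end{thebibliography}

\end{document}
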